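# Sharp constants and dimension-free stability for twisted convolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the sharp constant for the trilinear twisted convolution form on $\mathbb R^{2d}$ for all exponents $1<p_j\le 2$ with $\sum 1/p_j<2$. We then prove that the deficit in the inequality is comparable to a squared Hellinger-type distance from a Gaussian triple, with constants independent of $d$. This holds throughout that range unless two exponents equal $2$, in which case it is false. It also holds for all $1<p_j<\infty$ with $\sum 1/p_j=2$. This extends and strengthens O'Neill's sharpened inequality.

## 1. Introduction

Let $n=2d$ and $J=\begin{pmatrix}0&I_d\\-I_d&0\end{pmatrix}$. For a real antisymmetric $n\times n$ matrix $B$, put
$$T_B(f)=\iint f_1(x_1)f_2(x_2)f_3(-x_1-x_2)\,e^{ix_1\cdot Bx_2}\,dx_1dx_2 .$$
The form is defined on complex Schwartz functions and extended by continuity when it is bounded. After reflecting $f_3$, the form in [O1] is the case $B=A^TJA$.

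Write $\theta_j=1/p_j$ and $S=\theta_1+\theta_2+\theta_3$. For matrices and tensors, $\|\cdot\|$ denotes the Hilbert–Schmidt norm.

We use three kinds of symmetries of pairs $(f,B)$:

- **(S1)** $f_j\mapsto c_jf_j$, with $c_j\in\mathbb C\setminus\{0\}$.
- **(S2)** $(f,B)\mapsto(f\circ L,L^TBL)$, with $L\in GL(n,\mathbb R)$.
- **(S3)** $f_j\mapsto e^{i\xi_j\cdot x}f_j(x+y_j)$, with parameter $y=(y_1,y_2,\xi)\in\mathbb R^{3n}$. Here $y_3=-y_1-y_2$ and $(\xi_1,\xi_2,\xi_3)=(\xi+By_2,\ \xi-By_1,\ \xi)$.

### Previous results

When $S=2$, the norm of $T_B$ is the sharp Young constant $\mathbf A_p^{2d}$ of Beckner and Brascamp–Lieb [Be, BL]; see Klein–Russo [KR]. Christ described the near-maximizers qualitatively [C1] and proved quadratic stability for $B=0$ [C2].

O'Neill [O1] proved that, for $p$ in a compact set $K\subset(1,2)^3$ with $S=2$,
$$|T_B(f)|\le\Big(\mathbf A_p^{2d}-c(K,d)\inf\big[\max_j\|\tilde f_j-g_j\|_{p_j}^2+\|\tilde B\|_{\rm op}^2\big]\Big)\prod_j\|f_j\|_{p_j}.\tag{1}$$
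Here $g$ is a fixed Gaussian maximizer of $T_0$, and the infimum is over $(\tilde f,\tilde B)$ in the orbit of $(f,B)$. He later proved a Heisenberg group analogue, with variants for exponents at least $2$ [O2].

For Brascamp–Lieb forms without oscillation, Bennett–Christ [BC] proved stability for exponents in $(1,2)$. Ammari [A] and Ammari–Figalli [AF] obtained sharp Hellinger stability for nonnegative functions. Their constants depend on the datum, and hence on the dimension.

When $S<2$ and $B$ is invertible, bounds follow by interpolation with the $L^2$ estimate. If two exponents equal $2$, the sharp bound is a dual form of Lieb's inequality for ambiguity functions [L1]. I know of no earlier sharp bound for the other exponents with $S<2$ considered below. Lieb's theorem on Gaussian kernels [L2] does not apply to them, because its multilinear version requires a positive kernel.

### New results

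Let $\mathcal P$ be the set of $p\in(1,\infty)^3$ that are either

- *critical*: $S=2$; or
- *subcritical*: $S<2$ and $\max_j p_j\le2$.

In the subcritical case we always assume that $B$ is invertible. Otherwise dilation along $\ker B$ shows that $T_B$ is unbounded.

Define
$$w_0=1-\tfrac S2,\qquad w_j=\tfrac S2-\theta_j>0,\qquad \tau=\sqrt{w_0},\qquad a_j=\frac{\sqrt{w_1w_2w_3}}{w_j},\qquad g_j(x)=e^{-a_j|x|^2/2},$$
for $j=1,2,3$. With $0^0=1$, and for nonzero $f_j$, put
$$\mathbf C_p(B)=\left(\frac{w_0^{w_0}w_1^{w_1}w_2^{w_2}w_3^{w_3}}{\theta_1^{\theta_1}\theta_2^{\theta_2}\theta_3^{\theta_3}}\right)^{d}\det\Big(\frac B{2\pi}\Big)^{-w_0},\qquad \Phi(f,B)=\frac{|T_B(f)|}{\mathbf C_p(B)\prod_j\|f_j\|_{p_j}} .$$
Changes of variables show that $\Phi$ is invariant under (S1)–(S3). In the critical case $\mathbf C_p(B)=\mathbf A_p^{2d}$.

**Theorem 1 (sharp constant).** For $p\in\mathcal P$, the norm of $T_B$ on $L^{p_1}\times L^{p_2}\times L^{p_3}$ is $\mathbf C_p(B)$. Moreover $\Phi(g,\tau J)=1$, so the norm is attained in the subcritical case.

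Let $\mathcal M_p(z)=|z|^{p/2-1}z$. The quantity
$$H_p(f,G)=\frac{\|\mathcal M_p(f)-\mathcal M_p(G)\|_2}{\|\mathcal M_p(G)\|_2}$$
is a relative Hellinger distance that also records phases. It is unchanged when the same symmetry is applied to both functions. Define
$$\operatorname{dist}(f,B)^2=\inf\Big\{\sum_jH_{p_j}(\tilde f_j,g_j)^2+\|\tilde B-\tau J\|^2:\ (\tilde f,\tilde B)\text{ in the orbit of }(f,B)\Big\}.$$
By (S1) and (S2), $\operatorname{dist}^2\le3$.

Let $\mathcal P_0=\{p\in\mathcal P:\theta_j+\theta_l>1\text{ for all }j\ne l\}$. This removes from $\mathcal P$ only the triples with at least two entries equal to $2$.

**Theorem 2 (dimension-free stability).** Let $K\subset\mathcal P_0$ be compact. There is $c_K>0$ such that for all $d\ge1$, all $p\in K$ and all $(f,B)$,
$$|T_B(f)|\le \mathbf C_p(B)\big(1-c_K\operatorname{dist}(f,B)^2\big)\prod_j\|f_j\|_{p_j}.\tag{2}$$
Conversely, $1-\Phi(f,B)\le C_p\operatorname{dist}(f,B)^2$ for $p\in\mathcal P_0$, with $C_p$ independent of $d$.

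**Corollary 3.** For $p\in K$, with $c_K'>0$ independent of $d$ and the infimum taken over the orbit,
$$1-\Phi(f,B)\ge c'_K\inf\Big[\sum_j\Big(\frac{\|\tilde f_j-g_j\|_{p_j}}{\|g_j\|_{p_j}}\Big)^{\max(2,p_j)}+\|\tilde B-\tau J\|^2\Big].$$
Also, $\Phi(f,B)=1$ exactly on the orbit of $(g,\tau J)$.

Thus Theorem 2 contains (1) and improves it in four ways.

1. It holds off the plane $S=2$, with the sharp constant and uniformly up to that plane. On the plane it covers all $p_j\in(1,\infty)$.
2. The stability constant is independent of the dimension. To my knowledge this is new even for $B=0$, that is, for Young's inequality.
3. The twist is controlled in Hilbert–Schmidt norm instead of operator norm.
4. The distance is optimal up to constants, because the estimate is two-sided.

Section 7 shows that (2) is false on $\mathcal P\setminus\mathcal P_0$. Exponents with $S<2$ and some $p_j>2$ are not treated here.

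### Method

We deform a triple into Gaussians along a complex Brownian motion. This builds on Janson's stochastic proof of complex hypercontractivity [J]; a related flow gives the sharp Hausdorff–Young inequality for the Weyl transform [QX]. Running our flow to the end proves Theorem 1. Stopping it reduces Theorem 2 to a local estimate, as deterministic flows do in [DEFFL, AF].

The local estimate uses the Hermite expansion and the splitting into small and large values from [C2, O1]. The choice of a Hellinger distance parallels [A, AF].

Besides Itô calculus, we use Nelson's hypercontractivity theorem [N] in the following standard forms. Let $\gamma$ be the standard Gaussian measure on $\mathbb R^n$, and let $\Pi_k$ be the projection onto Hermite polynomials of degree $k$. In the spaces $L^q(\gamma)$,
$$\|\Pi_kr\|_2\le(q-1)^{-k/2}\|r\|_q\quad(1<q\le2),\qquad \|\psi\|_s\le(s-1)\|\psi\|_2\quad(s\ge2,\ \deg\psi\le2).\tag{3}$$

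Unless stated otherwise, constants $c,C$ and implied constants depend only on $K$.

## 2. Gaussian coordinates

Put $s_j=\sqrt{\theta_j/a_j}$ and write
$$f_j(x)=g_j(x)h_j(x/s_j),\qquad E_B(h)=T_B(f)/T_B(g).$$
Norms of $h_j$, and of functions derived from it, are taken with respect to $\gamma$. Then
$$\|f_j\|_{p_j}=\|g_j\|_{p_j}\|h_j\|_{p_j},\qquad H_{p_j}(f_j,g_j)^2=\int\omega_{p_j}(h_j-1)\,d\gamma,$$
where
$$\omega_p(z):=|\mathcal M_p(1+z)-1|^2\asymp|z|^2(1+|z|)^{p-2}\asymp|1+z|^p-1-p\operatorname{Re}z .\tag{4}$$
Indeed, all three expressions are continuous, positive for $z\neq0$, comparable to $|z|^2$ near $0$, and comparable to $|z|^p$ at infinity. The comparisons are uniform for $p$ in compact subsets of $(1,\infty)$.

For a cyclic permutation $(j,l,m)$ of $(1,2,3)$, we have $a_ja_l=w_m$ and $\theta_j=w_l+w_m$. Also $w_1+w_2+w_3=1-\tau^2$.

The integrand of $T_B(g)$ is $e^{-x^T\mathcal Ax/2}$, where
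$$\mathcal A=\begin{pmatrix}a_1+a_3&a_3-iB\\a_3+iB&a_2+a_3\end{pmatrix}.$$
The blocks commute, and the block determinant is $\Omega_B=(1-\tau^2)I+B^TB$. Hence $T_B(g)=(2\pi)^n(\det\Omega_B)^{-1/2}$. Since $\|g_j\|_{p_j}=(2\pi\theta_j/a_j)^{d\theta_j}$ and $\prod_j a_j^{\theta_j}=\prod_{j=1}^3w_j^{w_j}$, we obtain
$$\lambda(B):=\Phi(g,B)=\Big(\frac{\det B}{\tau^n}\Big)^{\tau^2}(\det\Omega_B)^{-1/2},\qquad \Phi(f,B)=\lambda(B)\frac{|E_B(h)|}{\prod_j\|h_j\|_{p_j}}.\tag{5}$$
The first factor of $\lambda(B)$ is read as $1$ when $\tau=0$. In particular $\lambda(\tau J)=1$.

Inverting $\mathcal A$ gives, for polynomials $h_j$,
$$E_B(h)=\big[e^{\frac12\partial^T\Gamma^B\partial}(h_1\otimes h_2\otimes h_3)\big](0).\tag{6}$$
Here $\Gamma^B$ is the complex symmetric $3n\times3n$ matrix with blocks
$$\Gamma^B_{jj}=\Omega_B^{-1},\qquad \Gamma^B_{jl}=(\Gamma^B_{lj})^T=\frac{-\sqrt{w_jw_l}\,I+i\sqrt{w_m}\,B}{\sqrt{\theta_j\theta_l}}\,\Omega_B^{-1}\qquad((j,l,m)\text{ cyclic}).$$
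Set
$$\Gamma=\Gamma^{\tau J},\qquad\Theta=\bigoplus_j\theta_jI_n,\qquad X=\Theta^{1/2}\Gamma\Theta^{1/2},\qquad R=2X-I.$$
Thus $\Gamma_{jj}=I$, and $X_{jl}=-\sqrt{w_jw_l}\,I+i\tau\sqrt{w_m}\,J$ for cyclic $(j,l,m)$.

**Lemma 4.** The symmetric matrix $R$ is unitary. Consequently
$$\sum_{l\ne j}X_{lj}^*X_{lj}=\theta_j(1-\theta_j)I,\tag{7}$$
and there is $\mu=\mu(K)<1$ such that $\|\Gamma_{jl}\|_{\rm op}\le\mu$ for $j\ne l$ and $p\in K$. If $\tau=0$, then $\Gamma$ is real and $0\le\Gamma\le\Theta^{-1}$.

*Proof.* Let $\mathbf w=(\sqrt{w_1},\sqrt{w_2},\sqrt{w_3})$, so that $|\mathbf w|^2=1-\tau^2$. Unitarily diagonalize $iJ$, whose eigenvalues are $\pm1$. Then $R$ becomes a direct sum of copies of the real $3\times3$ maps
$$v\mapsto(1-2\tau^2)v-2(\mathbf w\cdot v)\mathbf w\mp2\tau\,\mathbf w\times v .$$
Each sends $\mathbf w$ to $-\mathbf w$. Each rotates $\mathbf w^\perp$, because $(1-2\tau^2)^2+4\tau^2(1-\tau^2)=1$. So $R$ is unitary.

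Identity (7) is the $j$th diagonal block of $R^*R=I$. It gives $\|\Gamma_{lj}\|_{\rm op}^2\le(1-\theta_j)/\theta_l$, which is less than $1$ on $\mathcal P_0$. If $\tau=0$, then $R$ is real, so $X$ is an orthogonal projection. ∎

## 3. The flow

**Proposition 5.** Let $p\in\mathcal P$ and let $h_1,h_2,h_3$ be nonzero polynomials. In the subcritical case let $B=\tau J$. Put $B_t=(1-t)B+t\tau J$. There is an adapted process $f_t$, $0\le t\le1$, starting at $f$, such that:

1. Almost surely, each $f_{j,t}$ is a continuous path in $L^{p_j}\setminus\{0\}$ that ends at a multiple of $g_j$.
2. For every stopping time $\sigma\le1$, we have $\Phi(f,B)\le\operatorname{ess\,sup}\Phi(f_\sigma,B_\sigma)$.

*Proof.* Put $N_t=\prod_j\|f_{j,t}\|_{p_j}/\|g_j\|_{p_j}$. We construct $f_t$ and a continuous martingale $M_t$ such that
$$|M_t|=\Phi(f_t,B_t)N_t,\qquad\mathbb EN_\sigma\le N_0.\tag{8}$$
Property 2 then follows from $|M_0|\le\mathbb E|M_\sigma|$.

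**Subcritical case.** By Lemma 4, the real quadratic form $\frac14(|z|^2+\operatorname{Re}z^TRz)$ on $\mathbb C^{3n}$ lies between $0$ and $\frac12|z|^2$. So there is a possibly degenerate Brownian motion $\zeta_t\in\mathbb C^{3n}$, starting at $0$, with
$$\operatorname{Var}\operatorname{Re}\big(z^T\Theta^{1/2}\zeta_t\big)=\tfrac t4\big(|z|^2+\operatorname{Re}z^TRz\big).$$
Equivalently,
$$\mathbb E\,\zeta_t\zeta_t^*=\tfrac t2\Theta^{-1},\qquad\mathbb E\,\zeta_t\zeta_t^T=t\big(\Gamma-\tfrac12\Theta^{-1}\big).\tag{9}$$
We need two consequences.

- (a) The real and imaginary parts of the block $\zeta_{j,t}$ are independent, with covariances $\frac t2I$ and $\frac{t(p_j-1)}2I$.
- (b) As a real vector, $\zeta_t$ has covariance at most $\bigoplus_j\frac{tp_j}2I_{2n}$.

Define
$$P_j(t,\cdot)=e^{p_jt\Delta/4}h_j,\qquad h_{j,t}(x)=P_j\big(t,\sqrt{1-t}\,x+\zeta_{j,t}\big),\qquad f_{j,t}(x)=g_j(x)h_{j,t}(x/s_j).$$
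The $h_{j,t}$ are polynomials of bounded degree with continuous coefficients, and they are nonzero for $t<1$. At $t=1$ they are constants. These constants are almost surely nonzero, since $\zeta_{j,1}$ has a density. This proves property 1.

By (6),
$$M_t:=E_{\tau J}(h_t)=\Big[\exp\Big(\tfrac12\partial^T\big((1-t)\Gamma+\tfrac t2\Theta^{-1}\big)\partial\Big)(h_1\otimes h_2\otimes h_3)\Big](\zeta_t).$$
This is a polynomial in $(t,\zeta_t)$, holomorphic in $\zeta_t$. By (9) its Itô drift vanishes, so it is a martingale. The first part of (8) follows from (5).

For the second part, fix $j$ and suppress it from the notation. For $\epsilon>0$, put
$$F(t,\zeta)=(|P(t,\zeta)|^2+\epsilon)^{p/2},\qquad U(t,\zeta)=\int F\big(t,\zeta+\sqrt{1-t}\,x\big)\,d\gamma(x).$$
Single and double primes denote derivatives in $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$. Set
$$\varphi=\frac{\bar P\nabla P}{|P|^2+\epsilon},\qquad \kappa=\frac{|\nabla P|^2}{|P|^2+\epsilon}\ge|\varphi|^2,\qquad\chi=\frac{\operatorname{Re}(\bar P\Delta P)}{|P|^2+\epsilon},$$
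where $\nabla P$ and $\Delta P$ are complex derivatives. Direct differentiation gives $\nabla''F=-pF\operatorname{Im}\varphi$ and
$$\frac{\partial_tF}F=\frac{p^2}4\chi,\qquad\frac{\Delta'F}F=p(p-2)|\operatorname{Re}\varphi|^2+p(\kappa+\chi),\qquad\frac{\Delta''F}F=p(p-2)|\operatorname{Im}\varphi|^2+p(\kappa-\chi).$$
In the following combination $\chi$ cancels. Since $p\le2$,
$$\Big(\partial_t-\tfrac14\Delta'+\tfrac{p-1}4\Delta''\Big)F=\frac{p(2-p)}4F\Big(|\operatorname{Re}\varphi|^2-(p-1)|\operatorname{Im}\varphi|^2-\kappa\Big)\le-\frac{2-p}4\,\frac{|\nabla''F|^2}F .$$

By (a), the space-time generator of $\zeta_{j,t}$ is $\mathcal L=\partial_t+\frac14\Delta'+\frac{p-1}4\Delta''$. Differentiating the Gaussian average in $U$ with respect to $t$ contributes $-\frac12\Delta'$. So the last display and Cauchy–Schwarz give
$$\mathcal LU\le-\frac{2-p}4\,\frac{|\nabla''U|^2}U.$$
For $\Psi=\frac1p\log U$ it follows that
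$$\mathcal L\Psi=\frac{\mathcal LU}{pU}-\frac p4|\nabla'\Psi|^2-\frac{p(p-1)}4|\nabla''\Psi|^2\le-\frac p4\big(|\nabla'\Psi|^2+|\nabla''\Psi|^2\big).$$

By (b), half the quadratic variation rate of $\sum_j\Psi_j(t,\zeta_{j,t})$ is at most $\sum_j\frac{p_j}4(|\nabla'\Psi_j|^2+|\nabla''\Psi_j|^2)$. Therefore $\exp\sum_j\Psi_j(t,\zeta_{j,t})$ is a nonnegative local supermartingale. It is continuous on $[0,1]$ and dominates $N_t$. Optional stopping, Fatou's lemma and $\epsilon\to0$ give $\mathbb EN_\sigma\le N_0$.

**Critical case.** Let $W_t$ be a real Brownian motion with covariance $t\Gamma$, and put $Y_{j,t}=s_jW_{j,t}$. Then $\sum_jY_{j,t}=0$, and at time $1$ the law of $Y$ is $T_0(g)^{-1}\prod_j g_j(x_j)\,dx_1dx_2$. Define the martingale
$$M_t=\mathbb E\Big[e^{iY_{1,1}\cdot BY_{2,1}}\prod_jh_j(W_{j,1})\,\Big|\,\mathcal F_t\Big].$$
With $(\xi_{j,t})_j=(BY_{2,t},-BY_{1,t},0)$, put
$$f_{j,t}(x)=g_j(x)\,h_j\big(\sqrt{1-t}\,x/s_j+W_{j,t}\big)\,e^{i\sqrt{1-t}\,\xi_{j,t}\cdot x}.$$
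Property 1 holds as before. Expanding the phase gives $|M_t|=|T_{B_t}(f_t)|/T_0(g)=\Phi(f_t,B_t)N_t$.

The function $U_j(t,y)=\int(|h_j(y+\sqrt{1-t}\,x)|^2+\epsilon)^{p_j/2}d\gamma(x)$ solves $(\partial_t+\frac12\Delta)U_j=0$. So $\Psi_j=\theta_j\log U_j$ satisfies
$$(\partial_t+\tfrac12\Delta)\Psi_j=-\tfrac{p_j}2|\nabla\Psi_j|^2.$$
Since $\Gamma\le\Theta^{-1}$, the process $\exp\sum_j\Psi_j(t,W_{j,t})$ is a nonnegative local supermartingale. We conclude as before. ∎

**Proof of Theorem 1.** In the subcritical case, (S2) reduces any invertible $B$ to $\tau J$. In both cases, Proposition 5 with $\sigma=1$ gives $\Phi(f,B)\le\lambda(\tau J)=1$ when the $h_j$ are polynomials. The corresponding $f_j$ are dense in the Schwartz space and in $L^{p_j}$, so the bound holds in general.

In the subcritical case $(g,\tau J)$ gives equality. In the critical case, sharpness follows from (S2) and $\lambda(\epsilon B)\to1$ as $\epsilon\to0$. ∎

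Sections 4–6 prove the following local estimate.

**Proposition 6.** There are $c,\rho_0>0$, depending only on $K$, such that $1-\Phi(f,B)\ge c\operatorname{dist}(f,B)^2$ whenever $p\in K$ and $\operatorname{dist}(f,B)\le\rho_0$.

**Proposition 6 implies (2).** For fixed $B$, the function $\operatorname{dist}(\cdot,B)$ is continuous on triples of nonzero functions. Indeed, only representatives with $H_{p_j}(\tilde f_j,g_j)\le2$ matter in the infimum, and these satisfy $\|\mathcal M_{p_j}(\tilde f_j)\|_2\le3\|\mathcal M_{p_j}(g_j)\|_2$. Hence
$$\operatorname{dist}(f',B)\le\operatorname{dist}(f,B)+3\sum_jH_{p_j}(f'_j,f_j).$$
The same holds with $f$ and $f'$ exchanged, and $\mathcal M_p:L^p\to L^2$ is continuous.

We may therefore assume the hypotheses of Proposition 5, and also $\operatorname{dist}(f,B)>\rho_0$. The process $\operatorname{dist}(f_t,B_t)$ is continuous for $t<1$, because a dilation depending continuously on $t$ turns $B_t$ into $B$. By property 1, it tends to $0$ as $t\to1$.

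Let $\sigma$ be the first time it equals $\rho_0$. Propositions 5 and 6, together with $\operatorname{dist}^2\le3$, give
$$\Phi(f,B)\le1-c\rho_0^2\le1-\tfrac13c\rho_0^2\operatorname{dist}(f,B)^2.\qquad∎$$

## 4. The second variation

Identify the range of $\Pi_k$ isometrically with $\operatorname{Sym}^k\mathbb C^n$, so that $\Pi_ke^{y\cdot x-y\cdot y/2}$ corresponds to $y^{\otimes k}/\sqrt{k!}$. A symmetric matrix $z$ then corresponds to
$$\mathsf h(z)=(x^Tzx-\operatorname{tr}z)/\sqrt2.$$

Write $E_B^j(r)$ and $E_B^{jl}(r,r')$ for $E_B$ with the indicated slots filled and the constant $1$ in the others. Put $E^{jl}=E^{jl}_{\tau J}$. Applying (6) to the generating functions above gives
$$E^{jl}(r,r')=\sum_{k\ge0}(\Pi_kr)^T\,\Gamma_{jl}^{\otimes k}\,\Pi_kr'.\tag{10}$$

For $u_1,u_2,u_3\in L^2(\gamma)$ of mean zero, define
$$Q_p(u_j)=(p-1)\|\operatorname{Re}u_j\|_2^2+\|\operatorname{Im}u_j\|_2^2,\qquad\mathcal D(u)=\frac12\sum_jQ_{p_j}(u_j)-\operatorname{Re}\sum_{j<l}E^{jl}(u_j,u_l).$$
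For a real symmetric matrix $\beta$ commuting with $J$, define
$$\mathcal Q(u,\beta)=(1-\tau^2)\|\beta\|^2+\sqrt2\,\tau\operatorname{Re}\sum_j\int u_j\,\mathsf h(\beta)\,d\gamma+\mathcal D(u).$$

The symmetry (S3), with matrix $B$ and parameter $y$, sends $g_j$ to a multiple of $g_j(x)\exp\ell_j^{B,y}(x/s_j)$, where
$$\ell_j^{B,y}(x)=s_j(-a_jy_j+i\xi_j)\cdot x.$$

**Lemma 7.** Let $p\in K$. Given $(u,\beta)$, there are $y\in\mathbb R^{3n}$ and a real symmetric matrix $Z$, with $|y|+\|Z\|\le C\sum_j\|u_j\|_2$, such that $\mathcal Q(u,\beta)\ge c\,\mathcal E^2$. Here
$$\mathcal E=\sum_j\big\|u_j-\ell_j^{\tau J,y}-\theta_j\mathsf h(Z)\big\|_2+\|\Xi\|,\qquad\Xi=J\beta+\frac\tau{\sqrt2}(ZJ+JZ).$$
In particular $\mathcal D\ge0$.

*Proof.* The form splits over Hermite degrees, with the terms containing $\beta$ assigned to degree $2$. After a cyclic relabelling, $p_3$ is the largest exponent. Then $p_1,p_2\le2-c$.

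*Degree 1.* Write $\Pi_1u_j=\sqrt{\theta_j}\,z_j\cdot x$. The contribution is
$$\tfrac14\big(|z|^2-\operatorname{Re}z^TRz\big).$$
By Lemma 4, $z\mapsto\overline{Rz}$ is an antiunitary involution. So this contribution is half the squared distance from $z$ to the fixed space, which has real dimension $3n$.

For linear functions $\ell_j$, Gaussian integration shows that the triple $h_j=e^{\ell_j}$ has $\Phi=e^{-\mathcal D(\ell)}$ at $B=\tau J$. By invariance of $\Phi$, we get $\mathcal D(\ell^{\tau J,y})=0$. The map $y\mapsto\ell^{\tau J,y}$ is real-linear and satisfies $|y|\le C\sum_j\|\ell_j^{\tau J,y}\|_2$. Counting dimensions, its range is the whole null space. Choose $y$ by orthogonal projection.

*Degrees $k\ge3$, when $p_3\le2$ or $u$ is real.* Write $\Pi_ku_j=\theta_jz_j$. Let $X_{lj}z_j$ denote the action of $X_{lj}$ in one tensor slot; its norm does not depend on the slot. In $\Gamma_{jl}^{\otimes k}$, move one factor onto $z_j$, move another onto $z_l$, and bound the rest by $\mu$. With (7), this gives
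$$\sum_{j<l}|E^{jl}(\Pi_ku_j,\Pi_ku_l)|\le\mu^{k-2}\sum_{j<l}\|X_{lj}z_j\|\,\|X_{jl}z_l\|\le\frac\mu2\sum_j(p_j-1)\|\Pi_ku_j\|_2^2 .$$
In the present cases $Q_{p_j}(\Pi_ku_j)\ge(p_j-1)\|\Pi_ku_j\|_2^2$. So the contribution is at least $c\sum_j\|\Pi_ku_j\|_2^2$.

*Degree 2, when $p_3\le2$ or $u$ is real.* Write $\Pi_2u_j=\theta_j\mathsf h(z_j)$. We claim that the contribution equals
$$\mathcal Q_2=\frac12\sum_j\theta_j^2(2-p_j)\|\operatorname{Im}z_j\|^2+\frac12\sum_{(j,l,m)\text{ cyclic}}\big\|z_jX_{jl}-\overline{X_{jl}z_l}+i\sqrt{2w_m}\,J\beta\big\|^2.\tag{11}$$
For $\beta=0$, expand the squares and use (7) and $E^{jl}(\Pi_2u_j,\Pi_2u_l)=\operatorname{tr}(z_jX_{jl}z_lX_{jl}^T)$.

The terms quadratic in $\beta$ sum to $(1-\tau^2)\|\beta\|^2$. For the cross terms, note that
$$\operatorname{Im}\big(z_jX_{jl}-\overline{X_{jl}z_l}\big)=-\sqrt{w_jw_l}\,\operatorname{Im}(z_j+z_l)+\tau\sqrt{w_m}\big((\operatorname{Re}z_j)J+J\operatorname{Re}z_l\big).$$
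The first summand is symmetric, hence orthogonal to the antisymmetric matrix $J\beta$. So the cross terms sum to
$$\sqrt2\,\tau\sum_{\rm cyclic}w_m\operatorname{Re}\operatorname{tr}\big((z_j+z_l)\beta\big)=\sqrt2\,\tau\sum_j\theta_j\operatorname{Re}\operatorname{tr}(z_j\beta).$$
This proves (11). In the present cases all its terms are nonnegative.

Take $Z=\operatorname{Re}z_1$ and $\delta_j=z_j-Z$. The matrices in the second sum of (11) become
$$\delta_jX_{jl}-\overline{X_{jl}\delta_l}+i\sqrt{2w_m}\,\Xi .$$
Call a matrix *controlled* if its norm is at most $C\sqrt{\mathcal Q_2}$.

- The first sum in (11) controls $\delta_1$ and $\operatorname{Im}\delta_2$.
- Up to controlled terms, the real part of the $(1,2)$ matrix is $\sqrt{w_1w_2}\operatorname{Re}\delta_2$. So $\delta_2$ is controlled, and then so is $\Xi$.
- The other two matrices now control $X_{23}\delta_3$ and $(\delta_3X_{31})^T=X_{13}\delta_3$. By (7), $\delta_3$ is controlled.

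*Degrees $k\ge2$, when $p_3>2$.* Now $\tau=0$ and $\Gamma=\Gamma_0\otimes I_n$, with $\Gamma_0$ a real $3\times3$ matrix. The real and imaginary parts of $u$ decouple, and the real part was treated above.

On the imaginary part in degree $k$, the form has matrix $\frac12\Gamma_0^{\circ k}$, where $\circ$ denotes the entrywise power. By Lemma 4 and $S=2$, the matrix $\Gamma_0$ is the Gram matrix of three pairwise nonparallel unit vectors in $\mathbb R^2$. Their tensor squares are linearly independent. So $\Gamma_0^{\circ2}\ge cI$ on the compact set $K\cap\{S=2\}$. Since $\Gamma_0\ge0$ has unit diagonal, the Schur product theorem gives $\Gamma_0^{\circ k}\ge cI$ for all $k\ge2$. ∎

## 5. Varying the twist

Let $q_0=\min_{p\in K}\min_jp_j$, so that $1<q_0<2$.

**Lemma 8.** There is $q_1=q_1(K)\in(1,2)$ with the following property. Let $B=J(\tau I+\beta)$, where $\beta$ is real symmetric, commutes with $J$, and satisfies $\|\beta\|\le c$. For $r\in L^{p_j}(\gamma)$ and $r'\in L^{p_l}(\gamma)$,
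$$E_B^j(r)=\int r\,d\gamma-\sqrt2\,\tau\int r\,\mathsf h(\beta)\,d\gamma+O\big(\|\beta\|^2\|r\|_{q_0}\big),\tag{12}$$
$$|E_B^{jl}(r,r')|\le C\|r\|_{q_1}\|r'\|_{q_1},\qquad|(E_B^{jl}-E^{jl})(r,r')|\le C\|\beta\|\,\|r\|_{q_1}\|r'\|_{q_1}.\tag{13}$$

*Proof.* By Theorem 1 and density, it suffices to treat polynomials. We have $\Omega_B=I+2\tau\beta+\beta^2$. Put $A=\Omega_B^{-1}-I$. Then
$$\|A+2\tau\beta\|\le C\|\beta\|^2,\qquad\|\Gamma^B_{jl}-\Gamma_{jl}\|_{\rm op}\le C\|\beta\|.$$
With $\mathcal K=\exp(\frac12\partial^TA\partial)$, formula (6) gives, as in (10),
$$E_B^j(r)=\Pi_0\mathcal Kr,\qquad E_B^{jl}(r,r')=\sum_k(\Pi_k\mathcal Kr)^T(\Gamma_{jl}^B)^{\otimes k}\,\Pi_k\mathcal Kr'.$$

In degree $k$, the operator $\partial^TA\partial$ is $\sqrt{k(k-1)}$ times contraction with $A$. That contraction has norm at most $\|A\|$. For $0<\nu<1$,
$$\frac{(k+2m)!}{k!\,4^m(m!)^2}\le\binom{k+2m}k\le\nu^{-k}(1-\nu)^{-2m}.$$
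Together with (3), this gives for $1<q\le2$
$$\Big\|\Pi_k\frac{(\frac12\partial^TA\partial)^m}{m!}r\Big\|_2\le\big(\nu(q-1)\big)^{-k/2}\Big(\frac{\|A\|}{(1-\nu)(q-1)}\Big)^m\|r\|_q.\tag{14}$$

Take $k=0$, $q=q_0$ and $\nu=\frac12$. The term $m=1$ of $\Pi_0\mathcal Kr$ is $2^{-1/2}\int r\,\mathsf h(A)\,d\gamma$. The terms $m\ge2$ sum to $O(\|\beta\|^2\|r\|_{q_0})$. Replacing $A$ by $-2\tau\beta$ and using (3) proves (12).

Next choose $\nu<1$ with $\nu^3>\mu$, and take $q=q_1=1+\nu$. By (3) and (14),
$$\|\Pi_kr\|_2\le\nu^{-k}\|r\|_{q_1},\qquad\|\Pi_k(\mathcal K-I)r\|_2\le C\|\beta\|\nu^{-k}\|r\|_{q_1}.$$
For small $\|\beta\|$ we also have $\|\Gamma^B_{jl}\|_{\rm op}\le\nu^3$, and therefore
$$\|(\Gamma_{jl}^B)^{\otimes k}-\Gamma_{jl}^{\otimes k}\|_{\rm op}\le Ck\nu^{3k}\|\beta\|.$$
Since $\sum_k(1+k)\nu^k<\infty$, (13) follows. ∎

## 6. The local estimate

We now prove Proposition 6. Suppose that $\operatorname{dist}(f,B)$ is positive and small.

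### Step 1. Normalization

Replace $(f,B)$ by a representative that attains the distance up to a factor $2$. An orthogonal change of variables fixes $g$ and puts $B$ in the form
$$B=J(\tau I+\beta),\qquad\beta=\operatorname{diag}(\beta_1,\dots,\beta_d,\beta_1,\dots,\beta_d),\qquad\tau+\beta_k\ge0 .$$
This does not increase $\|B-\tau J\|$, because $\operatorname{tr}(J^TB)\le\operatorname{tr}(B^TB)^{1/2}$.

By (4), $|\int h_j\,d\gamma-1|\le C\operatorname{dist}(f,B)$. Divide $h_j$ by its mean. Since $\mathcal M_p$ is multiplicative, we obtain $h_j=1+r_j$ with $\int r_j\,d\gamma=0$ and
$$\rho^2:=\sum_j\int\omega_{p_j}(r_j)\,d\gamma+\|\beta\|^2,\qquad\operatorname{dist}(f,B)\le\rho\le C\operatorname{dist}(f,B).\tag{15}$$

Let $\eta\in(0,\frac12]$, to be chosen later. Constants $c,C$ will not depend on $\eta$. We write $o(\rho^k)$ for a quantity bounded by $C_\eta\rho^{k+\alpha}$, where $\alpha=\alpha(K)>0$ and $C_\eta$ depends only on $K$ and $\eta$.

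Put
$$u_j=r_j\mathbf 1_{|r_j|\le\eta},\qquad v_j=r_j-u_j,\qquad\mathring u_j=u_j-\int u_j\,d\gamma,\qquad V^2=\sum_j\int\omega_{p_j}(v_j)\,d\gamma .$$
By (4),
$$\|u_j\|_2\le C\rho,\qquad\|u_j\|_{p_j}\le C\rho^{\min(1,2\theta_j)},\qquad\|v_j\|_s\le C_\eta\rho^{2/s}\quad(1\le s\le p_j).\tag{16}$$
In particular $\int u_j\,d\gamma=-\int v_j\,d\gamma=o(\rho)$. Also, by (3), $\|\Pi_2v_j\|_2\le C\|v_j\|_{q_0}=o(\rho)$.

By Theorem 1 and (5), the form $\lambda(B)E_B$ has norm at most $1$. Since $\|h_j\|_{p_j}\ge1$, we get $\Phi(f,B)\le\lambda(B)+o(1)$. If $\lambda(B)<\frac12$, the conclusion follows for small $\rho$. So assume $\lambda(B)\ge\frac12$. Then $E_B$ has norm at most $2$.

### Step 2. Expansion

Expand $E_B(1+r_1,1+r_2,1+r_3)$ by trilinearity. By (16), each of the following terms is $o(\rho^2)$.

- The trilinear term, because $\sum_j\min(1,2\theta_j)\ge2+c$.
- The terms $E_B^{jl}(v_j,v_l)$, because $\theta_j+\theta_l\ge1+c$.
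- The terms $E_B^{jl}(v_j,u_l)$ with $p_j\ge q_1$. Here (13) gives the bound $C_\eta\rho^{1+2/q_1}$.
- The terms $E_B^{jl}(v_j,u_l)$ with $p_j<q_1$. Here the norm bound on $E_B$ gives the exponent $2\theta_j+\min(1,2\theta_l)\ge2+c$.

Apply Lemma 8 to the linear terms and to $E_B^{jl}(u_j,u_l)$. This gives
$$E_B(h)=1-\sqrt2\,\tau\sum_j\int\mathring u_j\,\mathsf h(\beta)\,d\gamma+\sum_{j<l}E^{jl}(\mathring u_j,\mathring u_l)+o(\rho^2).\tag{17}$$
Both sums are $O(\rho^2)$.

Since $r_j$ has mean zero, (4) gives
$$\|h_j\|_{p_j}^{p_j}-1=\int\big(|1+r_j|^{p_j}-1-p_j\operatorname{Re}r_j\big)\,d\gamma=O(\rho^2).\tag{18}$$
Use Taylor's formula where $|r_j|\le\eta$, and (4) elsewhere. Since $Q_{p_j}(u_j)\ge Q_{p_j}(\mathring u_j)$, we get
$$\sum_j\log\|h_j\|_{p_j}\ge\frac12\sum_jQ_{p_j}(\mathring u_j)+cV^2-C\eta\rho^2-C\rho^4.\tag{19}$$

Finally, by (5),
$$\begin{aligned}-\log\lambda(B)&=\sum_{k=1}^d\Big[\log(1+2\tau\beta_k+\beta_k^2)-2\tau^2\log\Big(1+\frac{\beta_k}\tau\Big)\Big]\\&=\Big(\frac12-\tau^2\Big)\|\beta\|^2+2\tau^2\sum_{k=1}^d\Big[\frac{\beta_k}\tau-\log\Big(1+\frac{\beta_k}\tau\Big)\Big]+O(\rho^3).\end{aligned}\tag{20}$$
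Terms containing $\beta_k/\tau$ are absent when $\tau=0$. There are two cases.

- If $\tau\ge\sqrt\rho$, then (20) equals $(1-\tau^2)\|\beta\|^2+O(\rho^{5/2})$.
- If $\tau<\sqrt\rho$, then (20) is at least $\frac12\|\beta\|^2-C\rho^3$, since its last sum is nonnegative. In this case the term with the factor $\tau$ in (17), and in $\mathcal Q$, is $O(\rho^{5/2})$.

Recall that $\mathcal Q\ge0$ and $\mathcal D\ge0$. In both cases, (5), (17) and (19) give
$$-\log\Phi(f,B)\ge\tfrac12\mathcal Q(\mathring u,\beta)+cV^2-C\eta\rho^2-o(\rho^2).$$
Let $y,Z,\Xi,\mathcal E$ be given by Lemma 7 for $(\mathring u,\beta)$. Then $|y|+\|Z\|+\|\Xi\|\le C\rho$, and
$$-\log\Phi(f,B)\ge c(\mathcal E+V)^2-C\eta\rho^2-o(\rho^2).\tag{21}$$

### Step 3. Removing the null directions

We show that $\mathcal E+V\ge c\rho$, using the near-minimality in (15).

Put $L=(I-\sqrt2Z)^{1/2}$ and $B'=L^{-1}BL^{-1}$. Since $\|L^{-1}-I-Z/\sqrt2\|\le C\rho^2$ and $\|B\|_{\rm op}\le C$,
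$$\|B'-\tau J-\Xi\|\le C\rho^2.\tag{22}$$

Apply to $(g,B')$ the symmetry (S3) with parameter $y$, then (S2) with $L$, then suitable scalars. The result is $(G,B)$, where
$$G_j(x)=g_j(x)e^{\phi_j(x/s_j)},\qquad\phi_j=\ell_j^{B',y}\circ L+\theta_j\mathsf h(Z).$$
We have $\|\phi_j\|_2\le C\rho$ and $\|\ell_j^{B',y}\circ L-\ell_j^{\tau J,y}\|_2\le C\rho^2$. Hence
$$\|u_j-\phi_j\|_2\le\mathcal E+o(\rho).$$

Fix $j$ and write $z^\#=\frac{p_j}2\operatorname{Re}z+i\operatorname{Im}z$. Then $\mathcal M_{p_j}(e^{\phi_j})=e^{\phi_j^\#}$. Since $\phi_j^\#$ has degree at most $2$, (3) gives
$$\big\|e^{\phi_j^\#}-1-\phi_j^\#\big\|_2\le\sum_{k\ge2}\frac{\big((2k-1)\|\phi_j^\#\|_2\big)^k}{k!}\le C\rho^2 .$$
Taylor's formula on $\{|r_j|\le\eta\}$ and the definition of $V$ give
$$\|\mathcal M_{p_j}(h_j)-1-u_j^\#\|_2\le C\eta\rho+V.$$
For small $\rho$ we have $\|e^{\phi_j^\#}\|_2\ge\frac12$. It follows that
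$$H_{p_j}(f_j,G_j)\le C(\mathcal E+V)+C\eta\rho+o(\rho).$$

Now apply to $(f,B)$ the symmetry that takes $(G,B)$ back to $(g,B')$. By (15), (22) and the invariance of $H_{p_j}$,
$$\rho\le C\operatorname{dist}(f,B)\le C(\mathcal E+V)+C\eta\rho+o(\rho).$$
So if $\eta$ is small and $\rho$ is small depending on $\eta$, then $\mathcal E+V\ge c\rho$, with $c$ independent of $\eta$.

Insert this in (21). Fix $\eta$ small, and then $\rho_0$ small, both depending only on $K$. We obtain $-\log\Phi(f,B)\ge c\rho^2\ge c\operatorname{dist}(f,B)^2$. This proves Proposition 6, and hence (2). ∎

## 7. The converse, the corollary, and the excluded exponents

**The converse in Theorem 2.** Take $K=\{p\}$ and $\eta=\frac12$. The claim is trivial if the distance is bounded below. Otherwise take any representative for which the expression defining $\operatorname{dist}^2$ has a small value $\epsilon^2$. Normalize it as in Step 1, so that $\rho\le C\epsilon$.

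For small $\epsilon$, either $\tau=0$ or $\tau\ge\sqrt\rho$. So (20) gives $\lambda(B)=1+O(\rho^2)$. The expansions (17) and (18) did not use near-minimality, and they give $1-\Phi(f,B)\le C_p\epsilon^2$. Taking the infimum completes the proof of Theorem 2. ∎

**Proof of Corollary 3.** Split $h_j-1$ according to whether its modulus exceeds $1$, and apply (4). This gives
$$\|h_j-1\|_{p_j}^{\max(2,p_j)}\le C\,H_{p_j}(f_j,g_j)^2\qquad\text{whenever }H_{p_j}(f_j,g_j)\le2.$$
The stated inequality now follows from (2).

If $\Phi(f,B)=1$, then $\operatorname{dist}(f,B)=0$. Every composition of symmetries can be written as (S2), followed by (S3), followed by (S1). So there are pairs $(G^k,B)$ obtained in this way from $(g,B_k)$, with $B_k\to\tau J$ and $\mathcal M_{p_j}(G_j^k)\to\mathcal M_{p_j}(f_j)\ne0$ in $L^2$.

The Gaussians $|G_j^k|^{p_j}$ then converge in $L^1$ to nonzero functions. Hence their centres stay bounded, and so do the matrices in (S2), the scalars in (S1), and the inverses of both. The frequencies in (S3) stay bounded by the Riemann–Lebesgue lemma. Passing to a subsequence shows that $(f,B)$ lies in the orbit of $(g,\tau J)$. The reverse implication is part of Theorem 1. ∎

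**Failure on $\mathcal P\setminus\mathcal P_0$.** Suppose $p_1=p_2=2$ and take $B=\tau J$. By Theorem 1, the operator on $L^2$ associated with the bilinear form $T_B(\cdot,\cdot,g_3)$ attains its norm at $g_1$. The symmetries (S3) with $y_3=\xi=0$ fix $g_3$. So the operator also attains its norm at a modulated translate of $g_1$ with any prescribed centre.

The norm-attaining vectors of a Hilbert space operator form a linear subspace. The sum of two widely separated such translates is therefore the first component of a maximizer, and it is not a Gaussian. By the compactness argument just given, this maximizer has positive distance. So (2) fails for every $c_K>0$.
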